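\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{A short proof of optimality for two families of\\ Drinfeld modular towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bassa and Beelen inserted a parameter $\gamma\in\overline{\FF}_q^{\,*}$ into the recursive towers of Garcia--Stichtenoth and of Elkies, and proved that the resulting towers attain the Drinfeld--Vladut bound over the quadratic extension of $\F(\gamma)$. We give a short, self-contained proof for all $q$ and $\gamma$. Evaluating one twisted polynomial at two elements shows that the roots of the Deuring polynomial are both simple and rational. Interchanging two linear factors shows that the corresponding places split completely. The genus is bounded by an induction on polar parts. No result on modular curves is used.
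\end{abstract}

\section{Introduction}

How large can the number $N(F)$ of rational places of a function field $F$ over $\FF_\ell$ be, compared with its genus $g(F)$? The Hasse--Weil bound gives $N(F)\le \ell+1+2g(F)\sqrt{\ell}$. Ihara \cite{ihara} found that this is far from sharp in large genus, and Drinfeld and Vladut \cite{dv} proved that
\begin{equation}\label{eq:dv}
\limsup_{n\to\infty}\frac{N(F_n)}{g(F_n)}\le\sqrt{\ell}-1
\end{equation}
for all function fields $F_n$ with full constant field $\FF_\ell$ and $g(F_n)\to\infty$. Such a sequence is called \emph{optimal} if $N(F_n)/g(F_n)\to\sqrt\ell-1$.

The first optimal sequences came from modular and Shimura curves \cite{ihara,TVZ}. Later Garcia and Stichtenoth found examples with explicit equations, among them the tower over $\FF_{q^2}$ obtained by iterating $y^q+y=x^q/(x^{q-1}+1)$, see \cite{GS96}. Elkies \cite{elkies} explained such towers in terms of Drinfeld modular curves reduced at $T-1$. By reducing at an arbitrary prime other than $T$, Bassa and Beelen were led to the following result \cite[Theorem 1]{BB11}.

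\begin{theorem}[Bassa--Beelen]\label{thm:main}
Let $\gamma\ne0$ be algebraic of degree $d$ over $\F$ and put $K=\FF_{q^{2d}}$. Define $\mathcal F=(F_n)_{n\ge0}$ by $F_0=K(x_0)$ and $F_{n+1}=F_n(x_{n+1})$, where
\begin{equation}\label{eq:F}
x_{n+1}^q+x_{n+1}=\gamma\,\frac{x_n^q}{x_n^{q-1}+1},
\end{equation}
and define $\mathcal E=(E_n)_{n\ge0}$ by $E_0=K(y_0)$ and $E_{n+1}=E_n(y_{n+1})$, where
\begin{equation}\label{eq:E}
(y_{n+1}+1)^{q-1}y_{n+1}=\gamma^{q-1}\,\frac{y_n^q}{(y_n+1)^{q-1}}.
\end{equation}
Then $\mathcal F$ and $\mathcal E$ are optimal over $K$.
\end{theorem}

The tower $\mathcal E$ is a reduction of $(X_0(T^n))_{n\ge2}$, so its optimality also follows from Gekeler's general theory \cite{ge04}. In \cite{BB11}, splitting places are found from a recursive sequence of polynomials and a functional equation that they satisfy. The rationality of these places is deduced from the theory of supersingular points and the Tsfasman--Vladut refinement of (\ref{eq:dv}). It is then carried from $\mathcal E$ to $\mathcal F$ by computing a Galois closure. For the genera, the reader is referred to earlier work. Hasegawa \cite{hasegawa} gave another proof for $\mathcal E$, using a closed combinatorial formula for the Deuring polynomial and a further polynomial identity. Bassa and Beelen studied this polynomial again, independently of optimality, in \cite{BB18}.

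Here we prove Theorem \ref{thm:main} directly from Equation (\ref{eq:F}), by showing that
\[
g(F_n)-1\le q^{n+1}\qquad\text{and}\qquad N(F_n)\ge(q^d-1)\,q^{n+1}.
\]
The main step is Theorem \ref{thm:divides}. It says that the Deuring polynomial, written in the coordinate $x_0$, divides $X^{q^{2d}}-X$. Its proof takes a few lines, and it replaces the separability argument, the modular argument and the Galois closure of \cite{BB11}. No formula for the polynomial is needed, and $\mathcal E$ inherits optimality as a subtower of $\mathcal F$.

Several ingredients are known. The family of Drinfeld modules in Section \ref{sec:deuring} is the one in \cite{BB11}. Lemma \ref{lem:coeff} and its proof follow Gekeler \cite[\S5]{ge83}, as adapted to this family in \cite[\S2]{BB18}. Gekeler also proved separability and rationality for the family $T+\lambda\tau+\tau^2$, which is the closest precedent for Theorem \ref{thm:divides}. The underlying principle, that multiplication by the characteristic is essentially a power of Frobenius where the Hasse invariant vanishes, is classical; compare \cite[\S12.4]{KM}. Proposition \ref{prop:stable} is an instance of the invariance of supersingularity under isogeny, which is also used in \cite{BB18}, and the interchange of factors in its proof is due to Elkies \cite{elkies}.

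For the genus, the simplest earlier method known to us is that of \cite{GS05}; see also \cite{survey}. It refines the tower into steps of degree $p$ and follows different exponents through their composita. We follow polar parts instead, as van der Geer and van der Vlugt \cite{GV} did for a tower over $\FF_8$. Only the shape of the polar parts is recorded, so we never need to know which steps ramify.

Everything specific to the two towers, including these known ingredients, is proved below. Beyond the two bounds quoted above, we use only Hensel's lemma and basic facts on function fields \cite{stichtenoth}: Kummer's theorem, the Hurwitz formula, and the invariance of the genus under constant field extension.

\section{The genus of the tower $\mathcal F$}\label{sec:genus}

Let $k$ be an algebraic closure of $K$. Put $\wp(X)=X^q+X$ and let $W$ be the set of its $q$ roots. Note that $W\subseteq\FF_{q^2}\subseteq K$. Equation (\ref{eq:F}) can be written as
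\begin{equation}\label{eq:F2}
\wp(x_{n+1})=\frac{\gamma\,x_n^{q+1}}{\wp(x_n)}=\frac{\gamma}{\wp(1/x_n)}.
\end{equation}

\begin{lemma}\label{lem:degree}
The extension $F_n/F_0$ is separable of degree $q^n$, and $K$ is the full constant field of $F_n$.
\end{lemma}
\begin{proof}
Separability follows from $\wp'=1$. Suppose that $x_n$ has a simple pole at a rational place $P$ of $F_n$, as it does for $n=0$. Then so does the right side of (\ref{eq:F}). A place $P'$ of $F_{n+1}$ above $P$ therefore satisfies $q\,v_{P'}(x_{n+1})=-e(P'|P)$. Hence $e(P'|P)=[F_{n+1}:F_n]=q$, and $P'$ is rational and a simple pole of $x_{n+1}$. The lemma follows by induction.
\end{proof}

In a Laurent series field $k((1/z))$, consider the series whose polar part is an $\F$-linear polynomial:
\[
V(z)=k[[1/z]]+kz+kz^q+kz^{q^2}+\cdots .
\]
This is a $k$-vector space, and $\wp$ maps it into itself.

\begin{lemma}\label{lem:local}
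Let $x$ be algebraic over $M=k((1/z))$, with $\wp(x)\in V(z)$. Then $M(x)=k((1/z'))$ for some $z'$ such that $x\in V(z')$, $V(z)\subseteq V(z')$ and $dz'\in k^*dz$.
\end{lemma}
\begin{proof}
For $b\in k$ and $i\ge0$ we have $b^qz^{q^{i+1}}=\wp(bz^{q^i})-bz^{q^i}$. Moreover, $\wp$ maps $k[[1/z]]$ onto itself by Hensel's lemma. Lowering the top term of $\wp(x)$ repeatedly, we can thus write
\[
\wp(x)=\wp(f)+cz\qquad\text{with } f\in V(z),\ c\in k.
\]
If $c=0$, then $x\in f+W\subseteq V(z)$ and we take $z'=z$. Otherwise take $z'=x-f$, so that $\wp(z')=cz$. As in Lemma \ref{lem:degree}, $z'$ has a simple pole in $M(z')=M(x)$, so this field is $k((1/z'))$. The equation $\wp(z')=cz$ gives $V(z)\subseteq V(z')$ and $dz'=c\,dz$. Finally, $x=f+z'\in V(z')$.
\end{proof}

\begin{proposition}\label{prop:genus}
We have $g(F_n)-1\le q^{n+1}$.
\end{proposition}
\begin{proof}
We compute the order of $dx_0$ at each place $P$ of $kF_n$.

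Suppose first that $\wp(x_0)$ is a unit at $P$. If $\wp(x_i)$ is a unit, then so is $x_i$, and by (\ref{eq:F2}) so is $\wp(x_{i+1})$. Thus all $\wp(x_i)$ are units. Since $\wp'=1$, the place $P$ is unramified over $k(x_0)$, and $v_P(dx_0)=0$.

Otherwise, either $x_0(P)=\infty$ and we put $z_0=x_0$, or $x_0(P)=a\in W$ and we put $z_0=1/(x_0-a)$. Let $M_i$ be the completion of $kF_i$ at $P$. We claim that for $0\le i\le n$ there is a $z_i$ with $M_i=k((1/z_i))$ and $dz_i\in k^*dz_0$, such that $V(z_i)$ contains the functions
\begin{equation}\label{eq:functions}
x_i\qquad\text{and}\qquad\frac1{x_i-b}\quad(b\in W).
\end{equation}
For $i=0$, one of these functions is $z_0$ and the others are regular at $P$. Assume the claim for some $i<n$. By partial fractions, $x_i^q/(x_i^{q-1}+1)$ is a $k$-linear combination of $1$ and the functions (\ref{eq:functions}). Hence $\wp(x_{i+1})\in V(z_i)$, and Lemma \ref{lem:local} provides $z_{i+1}$ with $x_{i+1}\in V(z_{i+1})$. Taking the logarithmic derivative of $\wp$, and using (\ref{eq:F2}) and $1/x_i\in V(z_i)$, we get
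\[
\sum_{b\in W}\frac1{x_{i+1}-b}=\frac1{\wp(x_{i+1})}=\gamma^{-1}\wp(1/x_i)\in V(z_i)\subseteq V(z_{i+1}).
\]
At most one term of the sum has a pole at $P$, so every term lies in $V(z_{i+1})$. This proves the claim.

It follows that $v_P(dz_0)=v_P(dz_n)=-2$. So $v_P(dx_0)=-2$ if $x_0(P)=\infty$, and $v_P(dx_0)=2v_P(x_0-a)-2$ if $x_0(P)=a\in W$. The zero divisor of each $x_0-a$ has degree $q^n$, and therefore
\[
2g(F_n)-2=\deg(dx_0)\le 2\,|W|\,q^n=2q^{n+1}.\qedhere
\]
\end{proof}

\section{The Deuring polynomial}\label{sec:deuring}

Put $\alpha=1/\gamma$ and let $L\in\F[T]$ be its minimal polynomial. It is monic of degree $d$, and $L(0)\neq0$. For a commutative $K$-algebra $R$, let $R\{\tau\}$ be the ring of twisted polynomials, in which $\tau r=r^q\tau$ for $r\in R$. The field $\F$ is central in this ring. The ring acts on $R$, with $\tau$ acting as the $q$-th power map, so that $1+\tau$ acts as $\wp$. For $u\in R$ put
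\[
\phi_u=\alpha(1-u\tau)(1+\tau)=\alpha+A\tau+B\tau^2,\qquad A=\alpha(1-u),\quad B=-\alpha u.
\]

\begin{definition}
Taking $u$ to be an indeterminate, define $c_0,\dots,c_{2d}\in K[u]$ by
\begin{equation}\label{eq:L}
L(\phi_u)=\sum_{i=0}^{2d}c_i(u)\tau^i.
\end{equation}
We put $H=c_d$ and call $h(X)=\wp(X)^{q^d-1}H\bigl(\wp(X)^{1-q}\bigr)$ the Deuring polynomial.
\end{definition}

By specialization, (\ref{eq:L}) holds for every element $u$ of every commutative $K$-algebra.

\begin{lemma}\label{lem:coeff}
\textup{(a)} We have $c_i=0$ for $i<d$, and $H$ divides $c_i$ for $d\le i<2d$.

\textup{(b)} The expression $h$ is a polynomial of degree $q(q^d-1)$ which is coprime to $\wp$.
\end{lemma}
\begin{proof}
(a) We have $c_0=L(\alpha)=0$. Put $c_{-1}=0$. For $1\le i<2d$, the coefficients of $\tau^i$ in $L(\phi_u)\phi_u=\phi_uL(\phi_u)$ give
\[
(\alpha^{q^i}-\alpha)\,c_i=Ac_{i-1}^q-A^{q^{i-1}}c_{i-1}+Bc_{i-2}^{q^2}-B^{q^{i-2}}c_{i-2},
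\]
where the last two terms are absent if $i=1$. In this range $\alpha^{q^i}=\alpha$ only for $i=d$. For all other $i$, then, $c_i$ lies in the ideal $(c_{i-1},c_{i-2})$. Both assertions follow by induction.

(b) Expand the powers $\phi_u^j$, $j\le d$, into products of the factors $\alpha$, $A\tau$ and $B\tau^2$, and consider the products of $\tau$-degree $d$. A factor $A\tau$ or $B\tau^2$ preceded by factors of total $\tau$-degree $i$ contributes $q^i$ to the degree in $u$. So $(A\tau)^d$ has degree $m=1+q+\dots+q^{d-1}$ in $u$. Every other product contains a factor $B\tau^2$. Such a product skips one of the powers $q^i$, and it vanishes at $u=0$. Since $L$ is monic, $\deg H=m$ and $H(0)=\alpha^m\ne0$. As $(q-1)m=q^d-1$, it follows that $h$ is a polynomial in $\wp(X)$ of degree $q^d-1$ with nonzero constant term.
\end{proof}

We now compute modulo $h$, without assuming that the quotient ring is reduced.

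\begin{theorem}\label{thm:divides}
The polynomial $h$ divides $X^{q^{2d}}-X$. In particular, its set of roots $S\subseteq k$ consists of $q(q^d-1)$ elements, all lying in $K$.
\end{theorem}
\begin{proof}
Let $x$ be the class of $X$ in $R=K[X]/(h)$. By Lemma \ref{lem:coeff}(b), $w=\wp(x)$ is a unit of $R$. Put $u=w^{1-q}$. Then $H(u)=0$, so Lemma \ref{lem:coeff}(a) gives $L(\phi_u)=c\,\tau^{2d}$ for some $c\in R$. Consequently
\[
c\,\xi^{q^{2d}}=L(0)\,\xi\qquad\text{for all }\xi\in R\text{ with }\phi_u(\xi)=0.
\]
First take for $\xi$ a nonzero element of $W$. It is killed by $1+\tau$ and lies in $K^*$, so $c=L(0)\in\F^*$. Next take $\xi=x$, which is allowed since $\phi_u(x)=\alpha(w-uw^q)=0$. We obtain $x^{q^{2d}}=x$.
\end{proof}

\begin{example}
For $d=1$ we have $h=\alpha(\wp^{q-1}-1)$ and $S=\FF_{q^2}\setminus W$, the splitting set of \cite{GS96}. For $q=2$ and $L=T^2+T+1$ we have $H=(1+u)^3+\alpha u$ and $h=(X^2+X+\alpha)(X^4+X+\alpha^2)$, which has six roots in $\FF_{16}$.
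\end{example}

\section{The splitting locus of the tower $\mathcal F$}\label{sec:split}

It remains to see that the recursion does not lead out of $S$.

\begin{proposition}\label{prop:stable}
If $a\in S$ and $b\in k$ satisfy $\wp(b)=\gamma a^{q+1}/\wp(a)$, then $b\in S$.
\end{proposition}
\begin{proof}
Put $w=\wp(a)$ and $v=\wp(b)$, so that $a^{q+1}=\alpha wv$. By Lemma \ref{lem:coeff}(b) we have $w\ne0$, hence $a\ne0$ and $v\ne0$. Put $u=w^{1-q}$ and $u'=v^{1-q}$, and consider in $k\{\tau\}$ the elements
\[
\lambda=\frac{a^q}{w}-\frac aw\,\tau=1-\frac aw(1+\tau),\qquad \mu=\frac av(1+\tau).
\]
The two expressions for $\lambda$ give, respectively,
\begin{align*}
\lambda\mu&=\Bigl(\frac{a^{q+1}}{wv}-\frac{a^{q+1}}{wv^q}\,\tau\Bigr)(1+\tau)=\phi_{u'},\\
\mu\lambda&=\frac av\Bigl(1-(1+\tau)\frac aw\Bigr)(1+\tau)=\frac av\Bigl(\frac{a^q}{w}-\frac{a^q}{w^q}\,\tau\Bigr)(1+\tau)=\phi_u.
\end{align*}
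Thus $\lambda\phi_u=\phi_{u'}\lambda$, and so $\lambda L(\phi_u)=L(\phi_{u'})\lambda$. Comparing coefficients of $\tau^d$ and using Lemma \ref{lem:coeff}(a), we find
\[
(a^q/w)\,H(u)=H(u')\,(a^q/w)^{q^d}.
\]
Since $H(u)=0$, also $H(u')=0$. Hence $h(b)=0$.
\end{proof}

\begin{corollary}\label{cor:F}
We have $N(F_n)\ge(q^d-1)q^{n+1}$, and the tower $\mathcal F$ is optimal.
\end{corollary}
\begin{proof}
Let $P$ be a rational place of $F_n$ with $x_n(P)=a\in S$. Modulo $P$, the equation of $x_{n+1}$ becomes $\wp(X)=\gamma a^{q+1}/\wp(a)$. It has $q$ distinct roots, and they lie in $S\subseteq K$ by Proposition \ref{prop:stable} and Theorem \ref{thm:divides}. By Kummer's theorem, $P$ splits into $q$ rational places of $F_{n+1}$, at each of which $x_{n+1}$ takes a value in $S$. By induction,
\[
N(F_n)\ge|S|\,q^n=(q^d-1)q^{n+1}.
\]
In particular $g(F_n)\to\infty$, by the Hasse--Weil bound. Proposition \ref{prop:genus} now gives $N(F_n)\ge(q^d-1)(g(F_n)-1)$. Together with (\ref{eq:dv}) for $\ell=q^{2d}$, this shows that $N(F_n)/g(F_n)\to q^d-1$.
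\end{proof}

\section{The subtower $\mathcal E$}\label{sec:E}

We finish the proof of Theorem \ref{thm:main} by embedding $\mathcal E$ in $\mathcal F$ as in \cite{BB11}, and applying the usual argument for subtowers \cite{GS96}.

\begin{corollary}\label{cor:E}
The tower $\mathcal E$ is optimal.
\end{corollary}
\begin{proof}
Put $y_i=x_i^{q-1}$ and $E_n=K(y_0,\dots,y_n)\subseteq F_n$. Equation (\ref{eq:F}) becomes
\[
x_{i+1}(y_{i+1}+1)=\gamma\,x_i\,\frac{y_i}{y_i+1}.
\]
Its $(q-1)$-st power is (\ref{eq:E}), so $[E_n:E_0]\le q^n$. It also shows that $F_n=E_n(x_0)$, so $[F_n:E_n]\le q-1$. Both bounds are equalities, because $[F_n:E_0]=(q-1)q^n$. Thus (\ref{eq:E}) is irreducible at every step, and these fields $E_n$ are, up to isomorphism, those of Theorem \ref{thm:main}.

The extension $F_n/E_n$ has degree $q-1$ and is therefore separable. Each rational place of $F_n$ lies over a rational place of $E_n$, and at most $q-1$ lie over the same one. With Corollary \ref{cor:F}, Proposition \ref{prop:genus} and the Hurwitz formula, we obtain
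\[
N(E_n)\ge(q^d-1)\,\frac{q^{n+1}}{q-1}\ge(q^d-1)\,\frac{g(F_n)-1}{q-1}\ge(q^d-1)\bigl(g(E_n)-1\bigr).
\]
As for $\mathcal F$, it follows that $g(E_n)\to\infty$ and $N(E_n)/g(E_n)\to q^d-1$.
\end{proof}

\end{document}
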